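\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Hit}{\mathrm{Hit}_n(S)}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\dTh}{d_{\mathrm{Th}}}
\newcommand{\HH}{\mathrm H}
\newcommand{\bG}{\partial\Gamma}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\title{H\"older Distortion and Completeness on Hitchin Components}
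\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nolte used the H\"older distortion of torus bouquets to define an asymmetric metric $D_B$ on the Hitchin component $\Hit$, $n>3$, and bounded it above and below. We compute $D_B$ exactly. Distinct points turn out to be at least $\log 3$ apart, so $D_B$ is discrete. We then show that the bi-H\"older distortion of the projective limit curve alone is a complete metric inducing the usual topology. More generally, for every $n$, a stretch metric of Carvajales--Dai--Pozzetti--Wienhard on $\Hit$ has complete symmetrization if and only if it is defined by a simple root. Completeness comes from an extension to all $n$ of Bonahon's identity for the length of the Liouville current.
\end{abstract}

\maketitle
\stepcounter{section}

Let $S$ be a closed oriented hyperbolic surface with fundamental group $\Gamma$. Two points of Teichm\"uller space determine an equivariant homeomorphism of the circle, and the H\"older exponent of this map records Thurston's asymmetric distance $\dTh$ between them \cite{Thurston,Tsouvalas,Nolte}. Nolte \cite{Nolte} carried this description to the $\PSL_n(\R)$ Hitchin component $\Hit$, for $n>3$, by replacing the circle with a bouquet of tori in $\RP^{n-1}$. He proved that the resulting asymmetric metric $D_B$ has complete symmetrization. His upper and lower bounds for $D_B$ differ, because the bouquet is singular along the curve where its tori meet.

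We determine the effect of this singularity, and obtain a formula for $D_B$ valid for all $n>3$ and all pairs of representations. The singularity makes $D_B$ discrete, so that its completeness says nothing about how representations degenerate. This reopens the question of whether H\"older distortion gives a complete metric with the right topology. We show that it does, and that the projective limit curve already suffices.

\subsection{Main Results}
Let $\rho$ be Hitchin, with limit map $\xi_\rho=(\xi^1_\rho,\dots,\xi_\rho^{n-1})$ from $\bG$ to the manifold of full flags. For a functional $\varphi$ on the Cartan subalgebra, let $\ell^\varphi_\rho(\gamma)$ be the value of $\varphi$ on the Jordan projection of $\rho(\gamma)$. Write $\alpha_1,\dots,\alpha_{n-1}$ for the simple roots and $\HH$ for their sum. We abbreviate subscripts $\rho_a,\rho_b$ to $a,b$. Suprema and infima of length ratios are taken over $\Gamma-\{e\}$.

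Suppose $\varphi\neq0$ is non-negative on the Weyl chamber $\mathfrak a^+$. Let $h^\varphi_\rho$ be the exponential growth rate in $T$ of the number of conjugacy classes with $\ell^\varphi_\rho\le T$. The \emph{stretch metric} of Carvajales--Dai--Pozzetti--Wienhard \cite{CDPW} is
\[
\dTh^\varphi(\rho_a,\rho_b)=\log\sup_\gamma\frac{h^\varphi_b\,\ell^\varphi_b(\gamma)}{h^\varphi_a\,\ell^\varphi_a(\gamma)}.
\]
Put $d_k=\dTh^{\alpha_k}$. Here the entropies equal $1$ \cite{PS}, and $e^{-d_k(\rho_a,\rho_b)}$ is the H\"older exponent of $\xi_a^k\circ(\xi_b^k)^{-1}$ \cite{Tsouvalas}, \cite[Theorem A]{Nolte}.

\subsubsection{The Bouquet Metric}
For $n>3$, the \emph{torus bouquet} $\mathcal B_\rho\subset\RP^{n-1}$ consists of the points $\xi^1_\rho(x)$ and $\xi^k_\rho(x)\cap\xi_\rho^{n+1-k}(y)$, where $x\ne y$ and $2\le k\le n/2$. Matching points with the same labels gives a homeomorphism $\Phi_{ab}:\mathcal B_b\to\mathcal B_a$. By definition, $e^{-D_B(\rho_a,\rho_b)}$ is the supremum of its H\"older exponents. Nolte's bounds \cite[Theorem C]{Nolte} are
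\begin{equation}\label{eq-nolte}
\max_k d_k(\rho_a,\rho_b)\le D_B(\rho_a,\rho_b)\le\max\left(\max_k d_k(\rho_a,\rho_b),\ \log\sup_\gamma\frac{\ell_b^{\HH}(\gamma)}{\ell_a^{\alpha_1}(\gamma)}\right).
\end{equation}

\begin{theoremA}[Bouquet Formula]
Let $n>3$ and let $\rho_a,\rho_b\in\Hit$ be distinct. Then
\[
D_B(\rho_a,\rho_b)=\max\left(\max_k d_k(\rho_a,\rho_b),\ \log\sup_\gamma\frac{\ell_b^{\alpha_1+\alpha_2+\alpha_3}(\gamma)}{\ell_a^{\alpha_1}(\gamma)}\right),
\]
and $\Phi_{ab}$ attains its H\"older exponent.
\end{theoremA}

\begin{corollary}[Discreteness]\label{cor-discrete}
If $\rho_a\ne\rho_b$ then $D_B(\rho_a,\rho_b)\ge\log3$. The constant is optimal: on distinct points of the Fuchsian locus, $D_B=\dTh+\log 3$.
\end{corollary}

\begin{proof}
Suppose $\ell_b^{\alpha_1+\alpha_2+\alpha_3}\le L\,\ell_a^{\alpha_1}$. A conjugacy class with $\ell_a^{\alpha_1}\le T$ then has $\ell_b^{\alpha_k}\le LT/3$ for some $k\le3$. Simple root entropies equal $1$, so $L\ge3$. On the Fuchsian locus, every simple root length is the hyperbolic length.
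\end{proof}

\subsubsection{Completeness}
The \emph{symmetrization} of $d$ is $\max(d(\rho_a,\rho_b),d(\rho_b,\rho_a))$. For some $\varphi$ the symmetrized stretch metric is only a pseudometric. In all cases we call it complete if its Cauchy sequences converge.

\begin{theoremB}[Complete Stretch Metrics]
Let $n\ge2$ and let $\varphi\ne0$ be non-negative on $\mathfrak a^+$. The symmetrization of $\dTh^\varphi$ on $\Hit$ is complete if and only if $\varphi$ is a multiple of a simple root. Unless $n=2k\geq4$, the symmetrization of $d_k$ induces the usual topology.
\end{theoremB}

The case $k=1$ is the metric given by the bi-H\"older distortion of the curves $\xi^1_\rho(\bG)\subset\RP^{n-1}$. Nolte deduced completeness for $D_B$ from compactness of forward balls. That route is closed for $d_k$, and we use backward balls instead. Compactness below always refers to the usual topology.

\begin{theoremC}[Backward Properness]
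For each $\rho_0\in\Hit$ there is a constant $C$ so that
\[
\log\sup_\gamma\frac{\ell^{\HH}_\rho(\gamma)}{\ell^{\HH}_{\rho_0}(\gamma)}\le d_k(\rho,\rho_0)+C\qquad\text{for all }\rho\in\Hit\text{ and all }k.
\]
The backward balls $\{\rho\mid d_k(\rho,\rho_0)\le R\}$ are compact, as are those of $D_B$ when $n>3$. The forward balls $\{\rho\mid d_k(\rho_0,\rho)\le R\}$ are compact for all $\rho_0$ and $R$ if and only if $n\le3$.
\end{theoremC}

Thus a linear \emph{lower} bound on a single eigenvalue gap forces \emph{upper} bounds on all of them. The reason is an identity. The cross ratio of $\xi^k_\rho$ and $\xi_\rho^{n-k}$ defines an oriented geodesic current $\nu_\rho^k$, the \emph{$k$-th Liouville current} (\S\ref{ss-cross}), and length functions extend continuously to currents.

\begin{theoremD}[Volume Identity]
For every $n\geq 2$ and $\rho\in\Hit$,
\[
\sum_{k=1}^{n-1}\ell_\rho^{\alpha_k}(\nu^k_\rho)=\frac{\pi^2}{3}(n^3-n)\,|\chi(S)|.
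\]
\end{theoremD}

\begin{remarks}\,
\begin{enumerate}
\item Remarks (2) and (3) in \S1.2 of the arXiv version of \cite{Nolte} assert that $D_B$ is continuous, and multiplicatively comparable to $\dTh$ on the Fuchsian locus. Corollary \ref{cor-discrete} shows that neither holds. The lettered theorems of that paper remain true.
\item When $n=2k\ge4$, the function $d_k$ does not distinguish a representation from its contragredient. This accounts for the exception in Theorem B.
\item We do not determine whether sequences that are only forward Cauchy for $d_k$ converge when $n>3$.
\end{enumerate}
\end{remarks}

\subsection{Related Work}
Theorem A builds on \cite{Nolte}. We use Nolte's product structure on the regular part of the bouquet, and his strategy of magnifying small configurations by group elements. Through it we rely on Tsouvalas' computation \cite{Tsouvalas} for limit curves. The additions here are a transversality statement for secants of the bouquet, and a rigidity argument showing that the worst permitted distortion always occurs. Transversality comes from a rule of signs. For the Veronese curve this is a classical fact about power sums of real numbers (compare \cite{Kostov}). For smooth convex curves, the consequence we need also follows from the bound on zeros of Wronskians of Saldanha--Shapiro--Shapiro \cite{SSS}.

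The case $n=3$ of Theorem B is due to Dai, as reported in \cite{Nolte}, where stretch metrics are expected to be incomplete in most cases. Carvajales--Dai--Pozzetti--Wienhard suggested relating their metric completions to length spectrum compactifications \cite[\S1.1]{CDPW}, and our non-convergent Cauchy sequences are of that kind. We build them by bending. Total positivity was used to estimate lengths after bending by Blayac--Hamenst\"adt--Marty--Monti \cite{BHMM}.

For $n=2$, Theorem D is Bonahon's computation of the self-intersection of the Liouville current \cite{Bonahon}. The current $\nu^1_\rho$ is, up to normalization, that of Labourie \cite{LabourieCross} and Bridgeman--Canary--Labourie--Sambarino \cite{BCLS}. Symmetrizations of all the $\nu^k_\rho$ were constructed by Martone--Zhang \cite{MZ}. It is observed in \cite{BCLS} that the self-intersection of $\nu^1_\rho$ is not constant for $n\ge3$. Theorem D identifies a combination that is constant, using the classical rigidity of Chern--Simons invariants of flat connections \cite{CS}.

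\subsection{Outline}
Section \ref{s-background} lists the results we quote. In \S\ref{s-bouquets} we study secant lines of bouquets, and in \S\ref{s-coupling} we prove Theorem A. The last two sections do not depend on these two. We prove Theorem D in \S\ref{s-currents}, and Theorems B and C in \S\ref{s-stretch}.

\section{Notation and Background}\label{s-background}

The hyperbolic metric on $S$ stays fixed. It gives a length function $\ell_0$, an identification $\bG=\partial\mathbb H$, and a visual metric $d_\partial$ based at a point $o\in\mathbb H$. The attracting and repelling fixed points of $\gamma$ are $\gamma^+$ and $\gamma^-$. We write $\bG^{(m)}$ for the space of $m$-tuples of distinct points, and $\bG^{(3)+}$ for the positively oriented triples. The symbol $\asymp$ denotes equality up to bounded positive factors.

Let $\mathfrak a$ be the space of vectors in $\R^n$ with sum zero, and let $\lambda=(\lambda_1,\dots,\lambda_n)$ be the Jordan projection, with values in $\mathfrak a^+$. Put $\omega_k=\lambda_1+\dots+\lambda_k$, so that $\HH\le\omega_k+\omega_{n-k}\le n\HH$ on $\mathfrak a^+$. Define
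\[
\|\rho\|=\sup_\gamma\,\ell^{\HH}_\rho(\gamma)/\ell_0(\gamma).
\]
This is locally bounded on $\Hit$, by submultiplicativity of operator norms. The Anosov property gives $\inf\ell^{\alpha_k}_\rho/\ell_0>0$ for each $\rho$ and $k$.

The limit map $\xi$ depends continuously on $\rho$, and the eigenlines of $\rho(\gamma)$, in order of decreasing modulus, are $\xi^i(\gamma^+)\cap\xi^{n+1-i}(\gamma^-)$ \cite{Labourie,GW}. We set $\xi^0=0$ and $\xi^n=\R^n$. A \emph{divisor} is a formal sum $D=\sum m_ix_i$ of distinct points of $\bG$ with positive integer coefficients. Its degree is $\sum m_i$, and divisors of a given degree are topologized as unordered tuples. Put
\[
E(D)=E_\rho(D)=\bigcap_i\xi^{n-m_i}(x_i).
\]
Then $E(D)\cap E(D')=E(\max(D,D'))$.

\begin{fact}[Hyperconvexity \cite{Labourie,Guichard}]\label{fact-frenet}
Let $D=\sum m_ix_i$ have degree at most $n$.
\begin{enumerate}
\item The sum of the spaces $\xi^{m_i}(x_i)$ is direct.
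\item The space $E(D)$ has codimension $\deg D$ and varies continuously with $D$.
\item For $n>3$ and distinct $x,x',z$, the sum $E((n-2)x+z)+E((n-2)x'+z)+\xi^{n-3}(z)$ is direct.
\end{enumerate}
\end{fact}

Item (3) is item (1) for the Frenet curve that $\xi$ cuts out in $\xi^{n-1}(z)$; see \cite[Lemma 3.2]{Nolte}. In this notation, $E_\rho$ is a homeomorphism onto $\mathcal B_\rho$ from the compact space
\[
B_n=\{(n-k)x+(k-1)y\mid x,y\in\bG,\ 2\le k\le n/2\},
\]
and $\Phi_{ab}=E_a\circ E_b^{-1}$. Fix Riemannian metrics on the Grassmannians. Let $\delta_\rho(D,D')$ be the distance from $E_\rho(D)$ to $E_\rho(D')$, and let $\delta^k_\rho(x,y)$ be the distance from $\xi_\rho^k(x)$ to $\xi_\rho^k(y)$.

\begin{fact}[Regularity \cite{PSW}, {\cite[\S3.2]{Nolte}}]\label{fact-C1}\,
\begin{enumerate}
\item The set $\xi^k(\bG)$ is an embedded $C^1$ circle. Its tangent line at $\xi^k(x)$ is that of the pencil $\{V\mid\xi^{k-1}(x)\subset V\subset\xi^{k+1}(x)\}$.
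\item Let $2\le k\le n/2$. On pairs with $x\ne y$, the map $(\xi^k(x),\xi^{n+1-k}(y))\mapsto E(D)$, where $D=(n-k)x+(k-1)y$, is a $C^1$ immersion with tangent plane $\mathbb P(E(D-x-y))$.
\end{enumerate}
\end{fact}

By (1), $\gamma$ acts on $\xi^k(\bG)$ by a $C^1$ diffeomorphism with derivative $e^{-\ell_\rho^{\alpha_k}(\gamma)}$ at $\xi^k(\gamma^+)$. Hence
\begin{equation}\label{eq-rate}
\lim_{m\to\infty}\frac1m\log\delta_\rho^k(\gamma^my,\gamma^+)=-\ell_\rho^{\alpha_k}(\gamma)\qquad(y\ne\gamma^\pm).
\end{equation}

\begin{fact}[\cite{Tsouvalas}, {\cite[\S2.3]{Nolte}}]\label{fact-holder}
If $0<\beta\le e^{-d_k(\rho_a,\rho_b)}$, then $\delta_a^k\le C(\delta_b^k)^\beta$ for some $C$.
\end{fact}

\begin{fact}[{\cite[Theorem 1.3]{CDPW}}, \cite{Thurston}]\label{fact-separate}
Unless $n=2k\ge4$, we have $d_k(\rho_a,\rho_b)>0$ whenever $\rho_a\ne\rho_b$.
\end{fact}

\begin{fact}[Consequence of {\cite[Corollary 1.4]{LZ}}]\label{fact-proper}
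The sets $\{\rho\in\Hit\mid\|\rho\|\le R\}$ are compact.
\end{fact}

\section{Bouquets}\label{s-bouquets}

The rate at which $\gamma$ contracts a pair of points depends on how the line through them meets the flag $\xi(\gamma^-)$. We show that secants of the bouquet miss $\xi^{n-4}(z)$ when $z$ is not among their labels, and then exhibit secants that meet $\xi^{n-3}(z)$.

\subsection{A Rule of Signs}\label{ss-signs}
Fix $z\in\bG$ and identify $\bG-\{z\}$ with $\R$. Call linear coordinates $u_0,\dots,u_{n-1}$ on $\R^n$ \emph{adapted to $z$} if $E(jz)=\{u_0=\dots=u_{j-1}=0\}$ for all $j$. For a divisor $D$ of degree $n-1$ supported in $\R$, there is a unique $p(D)\in E(D)$ with $u_0=1$, since $E(D+z)=0$. The map $p$ is continuous and injective. Put
\[
u_j(D)=u_j(p(D)),\qquad U_r(D)=(u_1(D),\dots,u_r(D)).
\]
For $D\ne D'$, we have $U_r(D)=U_r(D')$ exactly when $E(D)+E(D')$ meets $\xi^{n-r-1}(z)$ nontrivially. In particular this condition does not depend on the adapted coordinates.

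\begin{lemma}[Alternating Moves]\label{lem-moves}
Let $1\le r\le n-1$. After possibly replacing $u_r$ by $-u_r$, the following holds for every divisor $D=D_0+t_1+\dots+t_r$ of degree $n-1$ in $\R$ with $t_1\le\dots\le t_r$.

Call $t_i$ rising if $r-i$ is even, and falling otherwise. Suppose $t_i<t_{i+1}$ whenever $t_i$ is rising and $i<r$. Then one can strictly increase the rising $t_i$ and strictly decrease the falling $t_i$, by arbitrarily small amounts, so that $U_{r-1}(D)$ is unchanged and $u_r(D)$ strictly decreases.
\end{lemma}

\begin{proof}
Let $q\in E(D_0+rz)$ be the vector with $u_r(q)=1$. For $t\in\R$ we have $E(D_0+t+rz)=0$, so $E(D_0)=E(D_0+t)\oplus\R q$. Define $F(t)\in\R$ by
\[
p(D)-F(t)q\in E(D_0+t).
\]
This makes sense for unordered $t_i$, and is continuous in $(D_0,t_1,\dots,t_r,t)$. By Fact \ref{fact-frenet}(2), it vanishes exactly when $t$ is one of the $t_i$. The set of parameters with $t>\max t_i$ is connected, so we may choose the sign of $u_r$ to make $F$ positive there.

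Now vary a single $t_i$, with $t$ different from the other $t_j$. The point $p(D)$ moves continuously and injectively in the affine line $E(D-t_i)\cap\{u_0=1\}$. The number $F(t)$ is an affine function of $p(D)$, and vanishes only for $t_i=t$. So it changes sign as $t_i$ crosses $t$. It follows that $F(t)$ always has the sign of $\prod_i(t-t_i)$.

Under our hypothesis, $F$ is therefore positive just to the right of each rising $t_i$ and just to the left of each falling $t_i$. For small $c>0$ there are distinct points $t'_i$ on these sides, close to the $t_i$, with $F(t_i')=c$. Then $p(D)-cq$ lies in $\bigcap_iE(D_0+t_i')$, so it equals $p(D_0+\sum t_i')$. As $u_0,\dots,u_{r-1}$ vanish on $q$, the lemma follows.
\end{proof}

We identify divisors of degree $n-1$ in $\R$ with non-decreasing $(n-1)$-tuples. The \emph{blocks} of a real vector are the maximal runs of constant sign left after its zero entries are deleted.

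\begin{proposition}[Rule of Signs]\label{prop-signs}
If $s\ne s'$ are non-decreasing $(n-1)$-tuples and $s'-s$ has $r$ blocks, then $U_r(s)\ne U_r(s')$.
\end{proposition}

\begin{proof}
We induct on $r$. We may assume that the last block is positive, that $U_{r-1}(s)=U_{r-1}(s')$, and that $u_r$ is signed as in Lemma \ref{lem-moves}. Let $Q$ be the compact set of non-decreasing tuples $t$ with $U_{r-1}(t)=U_{r-1}(s)$ and with each $t_i$ weakly between $s_i$ and $s_i'$. Let $t$ minimize $u_r$ on $Q$. The vector $s'-t$ has at most $r$ blocks.

Suppose it has exactly $r$, so that the last is positive. Select the last index of each positive block and the first index of each negative block. For a selected index $i<n-1$ of the first kind, $t_i<s_i'\le s'_{i+1}\le t_{i+1}$. For a selected index $i>1$ of the second kind, $t_{i-1}\le s'_{i-1}\le s'_i<t_i$. So Lemma \ref{lem-moves} applies to the $r$ selected entries. It moves them towards $s'$ and keeps the tuple non-decreasing. This contradicts minimality.

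Hence $s'-t$ has fewer than $r$ blocks. Then $t=s'$: this is immediate if $r=1$, and follows from the inductive hypothesis otherwise. So $s'$ is the only minimizer, and $u_r(s')<u_r(s)$.
\end{proof}

\begin{corollary}[Secant Transversality]\label{cor-secant}
If $D,D'\in B_n$ are distinct and $z$ is in neither support, then $(E(D)+E(D'))\cap\xi^{n-4}(z)=0$.
\end{corollary}

\begin{proof}
Each of the two tuples changes value at most once, so their difference has at most three blocks. Hence $U_3(D)\ne U_3(D')$.
\end{proof}

\subsection{Distinguished Secants}\label{ss-secants}
Let $n>3$ and $(x,x',z)\in\bG^{(3)}$. Since $\xi^2(x)\oplus\xi^2(x')\oplus\xi^{n-4}(z)=\R^n$, the space $(\xi^2(x)\oplus\xi^2(x'))\cap\xi^{n-3}(z)$ is a line. Let $v+v'$ span it, with $v\in\xi^2(x)$ and $v'\in\xi^2(x')$. By Fact \ref{fact-frenet}(1), $v\notin\xi^1(x)$ and $v'\notin\xi^1(x')$.

The map $y\mapsto E((n-2)x+y)$ is a continuous injection from $\bG$ to the circle $\mathbb P(\xi^2(x))$, hence a homeomorphism. So there are unique $y\ne x$ and $y'\ne x'$ for which
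\begin{equation}\label{eq-secant}
D=(n-2)x+y,\qquad D'=(n-2)x'+y'
\end{equation}
satisfy $E(D)=\R v$ and $E(D')=\R v'$. Both divisors belong to $B_n$.

If one of $v,v'$ were in $\xi^{n-1}(z)$ then both would be, contrary to Fact \ref{fact-frenet}(3). So $y,y'\ne z$, and in coordinates adapted to $z$ we have
\begin{equation}\label{eq-U2}
U_2(D)=U_2(D').
\end{equation}
If $y=y'$, the difference of the two tuples would have a single block, contrary to Proposition \ref{prop-signs}. Thus $\Psi(x,x',z)=(y,y',z)$ defines a continuous $\Gamma$-equivariant self-map of $\bG^{(3)}$.

\begin{lemma}\label{lem-onto}
The map $\Psi$ is surjective.
\end{lemma}

\begin{proof}
The last coordinate makes each of the two components of $\bG^{(3)}$ a bundle over the circle with contractible fibers. As $\Psi$ preserves this coordinate, it maps each component to a component by a homotopy equivalence. By equivariance, the induced map of quotients by $\Gamma$ is an isomorphism on all homotopy groups. The quotients are closed orientable $3$-manifolds, so this map has degree $\pm1$ and is onto. Both components are reached because $\Psi$ commutes with exchanging the first two entries.
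\end{proof}

\begin{lemma}[Comparable Speeds]\label{lem-speeds}
Let $\Psi(x,x',z_0)=(y_0,y_0',z_0)$. Keep $x,x'$ fixed and write $\Psi(x,x',z)=(y,y',z)$. Then $z\mapsto y$ is a local homeomorphism at $z_0$, and for $z$ near $z_0$,
\[
\delta^{n-1}_\rho(y,y_0)\asymp\delta_\rho^{n-3}(z,z_0)\asymp\delta_\rho^{n-1}(y',y'_0).
\]
\end{lemma}

\begin{proof}
The point $E(D)$ is the image of $\xi^{n-3}(z)$ under $V\mapsto\xi^2(x)\cap(\xi^2(x')+V)$, which is smooth near $\xi^{n-3}(z_0)$. On the pencil $\xi^{n-4}(z_0)\subset V\subset\xi^{n-2}(z_0)$, this map is induced by the isomorphisms
\[
\xi^{n-2}(z_0)/\xi^{n-4}(z_0)\cong\R^n/(\xi^2(x')\oplus\xi^{n-4}(z_0))\cong\xi^2(x).
\]
By Fact \ref{fact-C1}(1), it therefore restricts to a local $C^1$ diffeomorphism from $\xi^{n-3}(\bG)$ to $\mathbb P(\xi^2(x))$. By Fact \ref{fact-C1}(2), the map $\xi^{n-1}(y)\mapsto E(D)$ is also a local $C^1$ diffeomorphism. The same argument applies to $y'$.
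\end{proof}

\section{Bouquet Coupling}\label{s-coupling}

In this section $n>3$ and $\rho_a\ne\rho_b$. For $\gamma\ne e$, the coordinates dual to a basis of unit eigenvectors of $\rho(\gamma)$, listed by decreasing modulus, are adapted to $\gamma^-$. Call them \emph{eigencoordinates}. In them, for divisors whose supports avoid $\gamma^-$ and $1\le j\le n-1$,
\begin{equation}\label{eq-action}
|u_j(\gamma D)-u_j(\gamma D')|=e^{-\ell_\rho^{\alpha_1+\dots+\alpha_j}(\gamma)}\,|u_j(D)-u_j(D')|.
\end{equation}

\subsection{The Lower Bound}
To a triple $(x,x',z)$ we attach the divisors $D,D'$ of \eqref{eq-secant}, constructed using $\rho_b$. We then view them through $\rho_a$. Call the triple \emph{split} if $(E_a(D)+E_a(D'))\cap\xi_a^{n-2}(z)=0$, that is, if $u_1(D)\ne u_1(D')$ for $\rho_a$.

\begin{proposition}[Secant Rigidity]\label{prop-rigid}
Every $z\in\bG$ is the last entry of a split triple.
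\end{proposition}

\begin{proof}
The split triples form an open $\Gamma$-invariant set, and $\Gamma$ acts minimally on $\bG$. So it suffices to find one split triple. Suppose there are none, and let $\gamma\ne e$.

In arclength coordinates, the maps $\xi_a^{n-1}\circ(\xi_b^{n-1})^{-1}$ and $\xi_a^{n-2}\circ(\xi_b^{n-3})^{-1}$ are monotone, so each has a finite derivative almost everywhere. We can therefore choose $y_0'$ and $z_0$, distinct from each other and from $\gamma^+$, so that
\begin{equation}\label{eq-lebesgue}
\delta_a^{n-1}(y',y_0')\le C\delta_b^{n-1}(y',y_0'),\qquad\delta_a^{n-2}(z,z_0)\le C\delta_b^{n-3}(z,z_0)
\end{equation}
for all $y'$ near $y_0'$ and $z$ near $z_0$. Lemma \ref{lem-onto} gives $x,x'$ with $\Psi(x,x',z_0)=(\gamma^+,y_0',z_0)$. Fix them, let $z$ vary near $z_0$, and write $\Psi(x,x',z)=(y,y',z)$.

As $(x,x',z)$ is not split, $E_a(D)$ is the projection of $E_a(D')$ to $\xi_a^2(x)$ along $\xi_a^{n-2}(z)$. This projection is a smooth function of $\xi_a^{n-1}(y')$ and $\xi_a^{n-2}(z)$. By Fact \ref{fact-C1}(2),
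\[
\delta_a^{n-1}(y,\gamma^+)\le C'\left(\delta_a^{n-1}(y',y_0')+\delta_a^{n-2}(z,z_0)\right).
\]
Combining this with \eqref{eq-lebesgue} and Lemma \ref{lem-speeds} gives $\delta_a^{n-1}(y,\gamma^+)\le C''\delta_b^{n-1}(y,\gamma^+)$ for all $y$ near $\gamma^+$. By \eqref{eq-rate}, $\ell_a^{\alpha_{n-1}}(\gamma)\ge\ell_b^{\alpha_{n-1}}(\gamma)$. Since $\gamma$ was arbitrary, $d_{n-1}(\rho_a,\rho_b)\le0$. This contradicts Fact \ref{fact-separate}.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem A]
Let $\gamma\ne e$, and take the divisors $D,D'$ of a split triple with $z=\gamma^-$. For each of $\rho_a$ and $\rho_b$, the points $E(\gamma^mD)$ and $E(\gamma^mD')$ tend to the origin of the affine chart given by eigencoordinates. By \eqref{eq-U2} and \eqref{eq-action}, there is a $C$ so that for large $m$,
\[
\delta_b(\gamma^mD,\gamma^mD')\le Ce^{-m\ell_b^{\alpha_1+\alpha_2+\alpha_3}(\gamma)},\qquad
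\delta_a(\gamma^mD,\gamma^mD')\ge C^{-1}e^{-m\ell_a^{\alpha_1}(\gamma)}.
\]
So if $\Phi_{ab}$ is $\beta$-H\"older, then $\beta\,\ell_b^{\alpha_1+\alpha_2+\alpha_3}(\gamma)\le\ell_a^{\alpha_1}(\gamma)$. The remaining inequality $D_B\ge\max_kd_k$ is the left side of \eqref{eq-nolte}.
\end{proof}

\subsection{The Upper Bound}
Let $-\log\beta$ be the right side of the formula in Theorem A. We must show that $\delta_a\le C\delta_b^\beta$ on $B_n$. For distinct $D,D'\in B_n$, let $X(D,D')$ be the union of their supports. It has at least two points. We first treat pairs for which this set is not small.

\begin{lemma}\label{lem-spread}
For each $\varepsilon>0$ there are $C,\theta>0$ so that for distinct $D,D'\in B_n$ with $\diam X(D,D')\ge\varepsilon$:
\begin{enumerate}
\item $\delta_a(D,D')\le C\delta_b(D,D')^\beta$;
\item if $d_\partial(z,X(D,D'))\ge\varepsilon$, every unit vector in $E_b(D)+E_b(D')$ has distance at least $\theta$ from $\xi_b^{n-4}(z)$.
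\end{enumerate}
\end{lemma}

\begin{proof}
By compactness it suffices to check both bounds along a sequence $(D_j,D_j',z_j)$ converging to some $(D,D',z)$. If $D\ne D'$, then (1) is clear and (2) follows from Corollary \ref{cor-secant}.

Otherwise $D=D'=(n-k)x+(k-1)y$ with $x\ne y$. Near $D$, Fact \ref{fact-C1}(2) makes $\Phi_{ab}$ bilipschitz equivalent to the product of $\xi_a^k\circ(\xi_b^k)^{-1}$ and $\xi_a^{n+1-k}\circ(\xi_b^{n+1-k})^{-1}$. So (1) follows from Fact \ref{fact-holder}. Any limit of the secants $E_b(D_j)+E_b(D_j')$ lies in the tangent space $E_b(D-x-y)$. This meets even $\xi_b^{n-3}(z)$ trivially, since $D-x-y+3z$ has degree $n$. So (2) holds.
\end{proof}

The next lemma replaces the use of quantitative proximality in \cite{Nolte}.

\begin{lemma}[Magnification]\label{lem-zoom}
There is an $\varepsilon>0$ so that for every finite $X\subset\bG$ with $0<\diam X<\varepsilon$, some $\gamma\ne e$ satisfies
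\[
\diam(\gamma^{-1}X)\ge\varepsilon,\qquad d_\partial\left(\gamma^-,\,X\cup\gamma^{-1}X\cup\{\gamma^+\}\right)\ge\varepsilon.
\]
\end{lemma}

\begin{proof}
Otherwise let $X_j$ be a counterexample for $\varepsilon=1/j$, and let $x_j,y_j\in X_j$ be the endpoints of the shortest arc containing $X_j$. We pass to subsequences freely. Assume $x_j,y_j\to x$ and fix $z\ne x$. By cocompactness on triples, there are $g_j\in\Gamma$ with $g_j^{-1}(x_j,y_j,z)\to(x',y',z')\in\bG^{(3)}$. The $g_j$ leave every finite set, so they converge locally uniformly to a constant off a single point. Since $(x_j,y_j,z)\to(x,x,z)$, the constant is $x$ and the exceptional point is $z'$.

Choose $f\in\Gamma$ with $f^{-1}z'\ne x$ and put $\gamma_j=g_jf$. Then $\gamma_j^+\to x$ and $\gamma_j^-\to f^{-1}z'$. The set $\gamma_j^{-1}X_j$ contains $\gamma_j^{-1}x_j$ and $\gamma_j^{-1}y_j$, and lies in the arc between them that misses $\gamma_j^{-1}z$. These three points converge to the distinct points $f^{-1}x',f^{-1}y',f^{-1}z'$. So both inequalities hold for large $j$ with a constant independent of $j$, a contradiction.
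\end{proof}

\begin{proof}[Proof of the upper bound in Theorem A]
Take $\varepsilon$ from Lemma \ref{lem-zoom}. By Lemma \ref{lem-spread}(1), we need only treat distinct $D,D'$ with $\diam X(D,D')<\varepsilon$. Let $\gamma$ be given by Lemma \ref{lem-zoom} for $X(D,D')$, and use eigencoordinates for $\rho_a(\gamma)$ and $\rho_b(\gamma)$. The constants below do not depend on $D,D'$.

Since $d_\partial(\gamma^+,\gamma^-)\ge\varepsilon$, the unit eigenbases range in a compact set of bases. The supports of $D,D',\gamma^{-1}D,\gamma^{-1}D'$ are $\varepsilon$-far from $\gamma^-$, so by Fact \ref{fact-frenet}(2) the corresponding points stay uniformly far from the hyperplane at infinity $\xi^{n-1}(\gamma^-)$. Their distances in $\RP^{n-1}$ are thus uniformly comparable to their distances in the chart. By \eqref{eq-action},
\[
\delta_a(D,D')\le Ce^{-\ell_a^{\alpha_1}(\gamma)}\,\delta_a(\gamma^{-1}D,\gamma^{-1}D').
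\]
For $\rho_b$, put $w=p(\gamma^{-1}D)-p(\gamma^{-1}D')$. As $u_0(w)=0$, Lemma \ref{lem-spread}(2) with $z=\gamma^-$ gives $\max_{1\le j\le3}|u_j(w)|\asymp|w|$. So
\[
\delta_b(D,D')\ge C^{-1}e^{-\ell_b^{\alpha_1+\alpha_2+\alpha_3}(\gamma)}\,\delta_b(\gamma^{-1}D,\gamma^{-1}D').
\]
Finally, $\ell_a^{\alpha_1}(\gamma)\ge\beta\,\ell_b^{\alpha_1+\alpha_2+\alpha_3}(\gamma)$ by the choice of $\beta$, and Lemma \ref{lem-spread}(1) applies to $\gamma^{-1}D,\gamma^{-1}D'$. Hence $\delta_a(D,D')\le C'\delta_b(D,D')^\beta$.
\end{proof}

\section{Liouville Currents}\label{s-currents}

From now on $n\ge2$. A \emph{current} is a $\Gamma$-invariant Radon measure on $\bG^{(2)}$, where $(x,y)$ stands for the geodesic from $y$ to $x$. Multiples of oriented closed geodesics are dense among currents \cite{Sigmund}. The functions $\ell_0$ and $\ell^\varphi_\rho$ extend uniquely to continuous linear functions of currents \cite{Bonahon,Dreyer}. In particular, linear inequalities between them pass from closed curves to currents.

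\subsection{Cross Ratios and Frames}\label{ss-cross}
Let $v_k(x)$ be a unit vector spanning $\Lambda^k\xi^k(x)$, and put
\[
G_k(x,y)=\log|v_k(x)\wedge v_{n-k}(y)|,\qquad\kappa_k(\gamma,x)=\log\|\rho(\gamma)v_k(x)\|.
\]
Then $\kappa_k$ is a cocycle, with $\kappa_k(\gamma,\gamma^+)=\ell_\rho^{\omega_k}(\gamma)$ and $\kappa_k(\gamma,\gamma^-)=-\ell_\rho^{\omega_{n-k}}(\gamma)$. Also
\begin{equation}\label{eq-gromov}
G_k(\gamma x,\gamma y)=G_k(x,y)-\kappa_k(\gamma,x)-\kappa_{n-k}(\gamma,y).
\end{equation}
So the cross ratio
\[
[x,x';y,y']_k=G_k(x,y)-G_k(x,y')-G_k(x',y)+G_k(x',y')
\]
is $\Gamma$-invariant. Subtracting the cases $y=\gamma^\pm$ of \eqref{eq-gromov} gives
\begin{equation}\label{eq-period}
\ell_\rho^{\omega_k+\omega_{n-k}}(\gamma)=[x,\gamma x;\gamma^+,\gamma^-]_k\qquad(x\ne\gamma^\pm).
\end{equation}
The case $y=\gamma^-$ reads $\kappa_k(\gamma,x)=\ell_\rho^{\omega_k}(\gamma)+G_k(x,\gamma^-)-G_k(\gamma x,\gamma^-)$. Apply this to both terms of $\ell_\rho^{\omega_k}(\gamma\eta)=\kappa_k(\gamma,(\eta\gamma)^+)+\kappa_k(\eta,(\gamma\eta)^+)$. Whenever the right side is defined, we obtain
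\begin{equation}\label{eq-product}
\ell_\rho^{\omega_k}(\gamma\eta)-\ell_\rho^{\omega_k}(\gamma)-\ell_\rho^{\omega_k}(\eta)=[(\gamma\eta)^+,(\eta\gamma)^+;\eta^-,\gamma^-]_k.
\end{equation}

Parametrize $x$ by arclength on $\xi^k(\bG)$ and $y$ by arclength on $\xi^{n-k}(\bG)$, both in the positive direction. As $G_k$ is the restriction of a smooth function to a product of $C^1$ curves, $\partial_x\partial_yG_k$ exists and is continuous on $\bG^{(2)}$. Define
\[
\nu^k_\rho=\partial_x\partial_yG_k\;dx\,dy.
\]
The integral of $\nu_\rho^k$ over a product of disjoint positively oriented arcs $[x,x']\times[y,y']$ is $[x,x';y,y']_k$. So $\nu^k_\rho$ is $\Gamma$-invariant. We check below that it is positive.

For $(x,y,z)\in\bG^{(3)+}$, choose $e_i\in\xi^i(x)\cap\xi^{n+1-i}(y)$ so that $\sum e_i$ spans $\xi^1(z)$ and $|\det(e_1,\dots,e_n)|=1$. By Fact \ref{fact-frenet}(1) such a basis exists, and it is unique up to an overall sign. This defines a $\rho$-equivariant map
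\[
\sigma:\bG^{(3)+}\to\mathrm{PGL}_n(\R),
\]
which is a smooth function of $(\xi(x),\xi(y),\xi^1(z))$.

Give $\bG$ the metric obtained by adding the arclengths of all the curves $\xi^k(\bG)$. Then every $\xi^k$ is Lipschitz, and $\Gamma$ acts by bilipschitz maps. So $M=\Gamma\backslash\bG^{(3)+}$ is a closed Lipschitz $3$-manifold, which we orient by $dx\wedge dy\wedge dz$. The map $\sigma$ is locally Lipschitz, and $A=\sigma^{-1}d\sigma$ is a matrix of bounded measurable $1$-forms on $M$.

\begin{lemma}[Frame Equations]\label{lem-frame}
Each $\nu^k_\rho$ is a positive measure. Viewing it as a $2$-form and writing $\theta_k=A_{kk}-A_{k+1,k+1}$, we have almost everywhere
\[
\tr(A\wedge A\wedge A)=3\sum_{k=1}^{n-1}\theta_k\wedge\nu^k_\rho.
\]
\end{lemma}

\begin{proof}
The block $(A_{ij})_{i>k\ge j}$ is the derivative of $\xi^k(x)=\langle e_1,\dots,e_k\rangle$, read in the frame $\sigma$. By Fact \ref{fact-C1}(1), its only nonzero entry is $A_{k+1,k}=p_k\,dx$, where $dx$ is arclength on $\xi^k(\bG)$ and $p_k$ is nowhere zero. In the same way, the only nonzero entry of $(A_{ij})_{i\le k<j}$ is $A_{k,k+1}=q_k\,dy$, where $dy$ is arclength on $\xi^{n-k}(\bG)$ and $q_k$ is nowhere zero. So $A$ is tridiagonal, and expanding the trace gives
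\[
\tr(A\wedge A\wedge A)=3\sum_k\theta_k\wedge A_{k,k+1}\wedge A_{k+1,k}.
\]

Freeze the frame at one point. Write the nearby spaces $\xi^k(x)$ and $\xi^{n-k}(y)$ as graphs of matrices $P(x)$ and $Q(y)$ over $\langle e_1,\dots,e_k\rangle$ and $\langle e_{k+1},\dots,e_n\rangle$. Up to functions of one variable, $G_k=\log|\det(I-Q(y)P(x))|$. At the chosen point, then,
\[
\partial_x\partial_yG_k=-\tr(Q'P')=-p_kq_k.
\]
Hence $\nu_\rho^k=A_{k,k+1}\wedge A_{k+1,k}$. The density never vanishes on the connected space $\bG^{(2)}$, so it has one sign. The sign is positive by \eqref{eq-period}, applied with $(x,\gamma x,\gamma^+,\gamma^-)$ in positive cyclic order.
\end{proof}

\subsection{The Volume Identity}

\begin{proof}[Proof of Theorem D]
Identify $M$ with $T^1S$ by sending $(x,y,z)$ to the unit vector on the geodesic from $y$ to $x$ at the foot of the perpendicular from $z$. Flow lines are then the curves along which only $z$ moves, in the positive direction.

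We first claim that
\begin{equation}\label{eq-CS}
\int_M\tr(A\wedge A\wedge A)=3\sum_k\ell_\rho^{\alpha_k}(\nu_\rho^k).
\end{equation}
Let $\psi$ be a compactly supported continuous function on $\bG^{(3)+}$ whose $\Gamma$-translates sum to $1$. Let $f_k(x,y)$ be the integral of $\psi\theta_k$ along the flow line over $(x,y)$. Since $\xi^1(\bG)$ is $C^1$, the function $f_k$ is continuous, and it has compact support. On the flow line over $(\gamma^+,\gamma^-)$, replacing $z$ by $\gamma z$ multiplies $e_i$ by $\pm e^{\lambda_i(\rho(\gamma))}$. So the integral of $\theta_k$ around the closed orbit of $\gamma$ is $\ell_\rho^{\alpha_k}(\gamma)$. The continuous linear function $\nu\mapsto\int f_k\,d\nu$ thus agrees with $\ell_\rho^{\alpha_k}$ on closed geodesics, hence on all currents. Now \eqref{eq-CS} follows from Lemma \ref{lem-frame} and Fubini's theorem.

Next we show that the left side of \eqref{eq-CS} does not depend on $\rho$. The closed left-invariant $3$-form $\tr((g^{-1}dg)^3)$ descends to a form $\Omega$ on the manifold $\rho(\Gamma)\backslash\mathrm{PGL}_n(\R)$, and our integral is $\int_M\sigma^*\Omega$. By the de Rham theorem for Lipschitz manifolds (see \cite{Whitney,Teleman}), this is the value of $[\Omega]$ on $\sigma_*[M]$. So it depends only on the equivariant homotopy class of the continuous map $\sigma$. It may therefore be computed from any map in that class which is smooth for the usual smooth structure of $T^1S$.

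Let $(\rho_s)_{s\in[0,1]}$ be a smooth path of Hitchin representations. The maps $\sigma_s$ form a continuous section of a smooth $\mathrm{PGL}_n(\R)$-bundle over $[0,1]\times T^1S$. Homotope it to a smooth section. This gives a smooth family of matrix-valued $1$-forms $A_s$ on $T^1S$ with $dA_s=-A_s\wedge A_s$. Differentiating this equation in $s$ yields
\[
\frac{d}{ds}\tr(A_s\wedge A_s\wedge A_s)=3\tr(\dot A_s\wedge A_s\wedge A_s)=-3\,d\tr(\dot A_s\wedge A_s).
\]
By Stokes' theorem the integral is constant in $s$.

It remains to evaluate at the point of the Fuchsian locus given by the metric on $S$. There $\ell_\rho^{\alpha_k}=\ell_0$ and $\ell_\rho^{\omega_k+\omega_{n-k}}=k(n-k)\ell_0$. The current $\nu_\rho^k$ is $\PSL_2(\R)$-invariant, so by \eqref{eq-period} it equals $k(n-k)\nu_0$, where $\nu_0=dx\,dy/(x-y)^2$ in the half-plane model. The product of $\nu_0$ with arclength along geodesics is half of the standard volume on $T^1S$, whose total is $4\pi^2|\chi(S)|$. So $\ell_0(\nu_0)=2\pi^2|\chi(S)|$. Finally, $\sum_kk(n-k)=(n^3-n)/6$.
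\end{proof}

\subsection{Uniform Estimates}
The constants in this subsection do not depend on $\rho$.

\begin{lemma}[Mass Comparison]\label{lem-mass}
There is a constant $C$, and for each compact $K\subset\bG^{(2)}$ a constant $C_K$, so that for all $\rho$ and $k$,
\[
\|\rho\|\le C\,\ell_0(\nu_\rho^k),\qquad\nu^k_\rho(K)\le C_K\|\rho\|.
\]
\end{lemma}

\begin{proof}
By \eqref{eq-period}, $\ell_\rho^{\omega_k+\omega_{n-k}}(\gamma)$ is the measure of a box that is a fundamental domain for the action of $\langle\gamma\rangle$ on the geodesics crossing the axis of $\gamma$ in a given direction. The geodesics crossing, in that direction, a segment of the axis of length $\ell_0(\gamma)$ form another fundamental domain. By compactness of $S$, the geodesics meeting any unit segment have $\nu$-measure $O(\ell_0(\nu))$, for every current $\nu$. This gives the first inequality. For the second, note that the interiors of such boxes cover $\bG^{(2)}$, so finitely many cover $K$.
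\end{proof}

\begin{lemma}[Uniform Convergence]\label{lem-uniform}
Let $\rho_j\in\Hit$ and $t_j>0$ satisfy $\|\rho_j\|=O(t_j)$. If the functions $\gamma\mapsto\lambda(\rho_j(\gamma))/(t_j\ell_0(\gamma))$ converge pointwise on $\Gamma-\{e\}$, then they converge uniformly.
\end{lemma}

\begin{proof}
It suffices to show that for each $k$ the functions $\ell_\rho^{\omega_k}/(\|\rho\|\ell_0)$, with $\rho\in\Hit$, form a precompact set in the supremum norm. They are uniformly bounded. We show that for every $L\ge1$ they lie within $C/L$ of a finite-dimensional space, with $C$ independent of $L$.

Given $\gamma$, pass to a power so that $\ell_0(\gamma)\ge L$. This does not change the ratio. Cut a period of the axis, at points $o_0,\dots,o_m=\gamma o_0$, into $m\le\ell_0(\gamma)/L$ segments of length at most $2L$. Choose $f_r\in\Gamma$ with $f_ro$ within $\diam S$ of $o_r$, and with $f_m=\gamma f_0$. Put $x_r=f_r^{-1}\gamma^+$ and $g_r=f_{r-1}^{-1}f_r$, so that $g_rx_r=x_{r-1}$ and $x_m=x_0$. From a fixed pair of antipodal points of $\bG$, let $y_r$ be one farthest from $x_r$, with $y_m=y_0$. Put $y_r'=g_r^{-1}y_{r-1}$.

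The geodesic from $f_{r-1}y_{r-1}$ to $\gamma^+$ passes boundedly close to $o_{r-1}$. It is forward asymptotic to the axis, so it passes at least as close to $o_r$. Hence there is an $\varepsilon>0$, depending only on $S$, so that $y_r$ and $y_r'$ are both $2\varepsilon$-far from $x_r$.

The cocycle property gives $\ell_\rho^{\omega_k}(\gamma)=\sum_r\kappa_k(g_r,x_r)$. Add the vanishing sum $\sum_r(G_k(x_{r-1},y_{r-1})-G_k(x_r,y_r))$ and use \eqref{eq-gromov} to get
\[
\ell_\rho^{\omega_k}(\gamma)=\sum_{r=1}^m\Big(G_k(x_r,y_r')-G_k(x_r,y_r)-\kappa_{n-k}(g_r,y_r')\Big).
\]
Replace $x_r$ by a nearest point $\hat x_r$ of a fixed finite $\varepsilon$-dense set. The $r$-th term changes by $\pm[x_r,\hat x_r;y_r',y_r]_k$. Up to sign this is the $\nu_\rho^k$-measure of a box inside the compact set $\{d_\partial\ge\varepsilon\}$, so it is $O(\|\rho\|)$ by Lemma \ref{lem-mass}.

The new term depends only on $\rho$ and on the \emph{type} $(g_r,y_{r-1},y_r,\hat x_r)$. For given $L$ there are finitely many types $\tau$, and the number $N_\tau(\gamma)$ of segments of type $\tau$ does not depend on $\rho$. So $\ell_\rho^{\omega_k}/\ell_0$ is within $O(\|\rho\|/L)$ of the span of the bounded functions $N_\tau/\ell_0$.
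\end{proof}

\section{Stretch Metrics}\label{s-stretch}

\subsection{Completeness}

\begin{proof}[Proof of Theorem C, apart from forward balls]
Every term in Theorem D is non-negative. With Lemma \ref{lem-mass}, this gives
\[
\|\rho\|\,\inf_\gamma\frac{\ell_\rho^{\alpha_k}(\gamma)}{\ell_0(\gamma)}
\le C\,\ell_0(\nu_\rho^k)\inf_\gamma\frac{\ell_\rho^{\alpha_k}(\gamma)}{\ell_0(\gamma)}
\le C\,\ell_\rho^{\alpha_k}(\nu^k_\rho)\le \frac{C\pi^2}3(n^3-n)|\chi(S)|.
\]
As $\ell_{\rho_0}^{\alpha_k}\asymp\ell_0\asymp\ell^{\HH}_{\rho_0}$, the stated inequality follows. By Fact \ref{fact-proper}, backward balls of $d_k$ are relatively compact. They are closed because $d_k$ is a supremum of continuous functions. By Theorem A, a backward ball of $D_B$ is the union of its center and a closed subset of a backward ball of $d_1$, so it is compact too.
\end{proof}

\begin{proof}[Proof of Theorem B for simple roots]
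If $\rho_j\to\rho$ in $\Hit$, then Lemma \ref{lem-uniform} with $t_j=1$ shows that $\ell_{\rho_j}^{\alpha_k}/\ell_\rho^{\alpha_k}\to1$ uniformly. So $\rho_j\to\rho$ for the symmetrization of $d_k$.

A Cauchy sequence for the symmetrization lies in a backward ball. It therefore has a subsequence converging in $\Hit$, and so it converges. When $d_k$ separates points (Fact \ref{fact-separate}), a sequence converging to $\rho$ for the symmetrization lies in a compact set and has no accumulation point other than $\rho$. So the two topologies agree.
\end{proof}

\subsection{Bending}
For $w\in\mathfrak a$, let $w^+\in\mathfrak a^+$ be its decreasing rearrangement, and let $w^*=(-w_n,\dots,-w_1)$. We also view $w$ as a diagonal matrix. Put $\zeta=(\frac{n-1}2,\frac{n-3}2,\dots,\frac{1-n}2)$. In a suitable basis, the irreducible representation $\iota:\PSL_2(\R)\to\PSL_n(\R)$ satisfies
\[
\iota\begin{pmatrix}e^{s/2}&0\\0&e^{-s/2}\end{pmatrix}=e^{s\zeta},\qquad
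\iota\begin{pmatrix}\cosh(l/2)&\sinh(l/2)\\\sinh(l/2)&\cosh(l/2)\end{pmatrix}=e^{lJ}.
\]
Here $J$ is symmetric and conjugate to $\zeta$, with $J_{pq}>0$ if $|p-q|=1$ and $J_{pq}=0$ otherwise.

Let $j:\Gamma\to\PSL_2(\R)$ be Fuchsian, with length function $\ell_j$, and let $\mu$ be an oriented simple closed geodesic for $j$. To each lift of $\mu$ attach $Z=\iota(f)e^w\iota(f)^{-1}$, where $f\in\PSL_2(\R)$ carries the upward imaginary axis to that lift. Fix a complementary region of the lifts. The \emph{bending} of $\iota\circ j$ along $\mu$ by $w$ is
\[
\rho_{j,w}(\gamma)=Z_1^{\pm1}\cdots Z_m^{\pm1}\,\iota(j(\gamma)).
\]
The product runs, in order, over the lifts separating the region from its image under $j(\gamma)$, with exponent $+1$ for a crossing from left to right. Scaling $w$ to $0$ shows that $\rho_{j,w}$ is Hitchin. If the intersection number $i(\mu,\gamma)$ is zero, then $\lambda(\rho_{j,w}(\gamma))=\ell_j(\gamma)\zeta$.

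\begin{lemma}[Bent Lengths]\label{lem-bend}
Let $m=i(\mu,\gamma)>0$. There are $s_r\in\R$, $l_r>0$, and choices $w_r\in\{w,w^*\}$, all determined by $j$, $\mu$ and $\gamma$, so that
\begin{align*}
\lambda(\rho_{j,w}(\gamma))&=\sum_{r=1}^m\big((w_r+s_r\zeta)^++l_r\zeta\big)+O\big(m(1+\ell_j(\mu))\big),\\
\ell_j(\gamma)&=\sum_{r=1}^m(|s_r|+l_r)+O\big(m(1+\ell_j(\mu))\big).
\end{align*}
The implied constants depend only on $n$.
\end{lemma}

\begin{proof}
Let $\tilde\mu_r$, $r\in\mathbb Z$, be the successive lifts crossed by the axis of $j(\gamma)$, reoriented so that each crossing is from left to right. Let $f_r$ carry the upward imaginary axis to $\tilde\mu_r$, and carry $\sqrt{-1}$ to the foot of the common perpendicular with $\tilde\mu_{r-1}$. Then $f_{m+1}=j(\gamma)f_1$ and $\iota(f_r^{-1}f_{r+1})=e^{s_r\zeta}e^{l_rJ}$. Here $l_r$ is the distance from $\tilde\mu_r$ to $\tilde\mu_{r+1}$, and $s_r$ is the signed distance between the two feet on $\tilde\mu_r$. The factor $Z_r^{\pm1}$ equals $\iota(f_r)e^{w_r}\iota(f_r)^{-1}$, with $w_r=w^*$ exactly when the orientation was reversed. So $\rho_{j,w}(\gamma)$ is conjugate to
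\[
\prod_{r=1}^me^{w_r+s_r\zeta}\,e^{l_rJ}.
\]

In the standard basis of $\Lambda^k\R^n$, the derivation induced by $J$ is a symmetric irreducible matrix with non-negative entries and top eigenvalue $\omega_k(\zeta)$. So every entry of $\Lambda^ke^{lJ}$ lies between $c\min(1,l)^Ne^{l\omega_k(\zeta)}$ and $e^{l\omega_k(\zeta)}$, where $c,N>0$ depend only on $n$. The lower bound comes from the exponential series for $l\le1$, and from the Perron--Frobenius theorem for $l\ge1$. The collar lemma gives $l_r\ge e^{-\ell_j(\mu)/2}$. Thus every entry of $\Lambda^ke^{l_rJ}$ has logarithm $l_r\omega_k(\zeta)+O(1+\ell_j(\mu))$.

The spectral radius of a non-negative matrix is monotone in its entries. So, within the allowed error, we may replace $\Lambda^ke^{l_rJ}$ by $e^{l_r\omega_k(\zeta)}$ times the all-ones matrix. The product then has spectral radius
\[
\prod_re^{l_r\omega_k(\zeta)}\tr\Lambda^ke^{w_r+s_r\zeta}.
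\]
Since $\log\tr\Lambda^ke^u=\omega_k(u^+)+O(1)$ and the $\omega_k$ are a basis of $\mathfrak a^*$, the first formula follows. The second is the case $w=0$.
\end{proof}

Let $j_0$ be the holonomy of the fixed metric on $S$. Recall that $i(\mu,\cdot)=O(\ell_0)$ for a fixed curve $\mu$.

\begin{proof}[End of the proof of Theorem C]
For $n\le3$ we have $\ell_\rho^{\HH}(\gamma)\le\ell_\rho^{\alpha_k}(\gamma)+\ell_\rho^{\alpha_k}(\gamma^{-1})$, so forward balls are compact by Fact \ref{fact-proper}. This case was noted in \cite{Nolte}.

For $n\ge4$, there is a simple root other than $\alpha_k$ and $\alpha_{n-k}$. So some nonzero $v\in\mathfrak a^+$ has $\alpha_k(v)=\alpha_k(v^*)=0$. Let $\rho_t=\rho_{j_0,tv}$ for $t\ge0$. Rearrangement is Lipschitz, so $\alpha_k((w_r+s_r\zeta)^+)=O(|s_r|)$. Lemma \ref{lem-bend} gives $\ell_{\rho_t}^{\alpha_k}=O(\ell_0)$ uniformly in $t$. The $\rho_t$ thus lie in one forward ball. But $\ell_{\rho_t}^{\HH}(\gamma)\to\infty$ when $i(\mu,\gamma)>0$, so that ball is not compact.
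\end{proof}

\subsection{Incompleteness}

\begin{proof}[End of the proof of Theorem B]
Let $\varphi$ be a non-negative combination of simple roots with at least two nonzero coefficients. We construct a family $\rho_t$, show that it is Cauchy, and show that it has no limit.

\medskip
\noindent\emph{The family.}
Choose an integer vector $v\in\mathfrak a$ whose slopes $(v_p-v_q)/(q-p)$, for $p<q$, are pairwise distinct. For $(s',s)\ne(0,0)$, at most one pair of entries of $s'v+s\zeta$ agree, so at most one simple root vanishes on $(s'v+s\zeta)^+$. The same holds for $v^*$. By homogeneity there is a $c>0$ with
\begin{equation}\label{eq-generic}
\varphi((s'v+s\zeta)^+)\ge c(|s'|+|s|),\qquad\varphi((s'v^*+s\zeta)^+)\ge c(|s'|+|s|).
\end{equation}

Let $\mu,\mu'$ be simple closed curves that together fill $S$, so that $i(\mu,\cdot)+i(\mu',\cdot)\asymp\ell_0$. Let $j_t$ be the twist of $j_0$ by $t\geq 1$ along $\mu'$. This is the bending by $t\zeta$ for $n=2$, so Lemma \ref{lem-bend} gives
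\[
\ell_{j_t}=t\,i(\mu',\cdot)+O(\ell_0).
\]
In particular $\ell_{j_t}(\mu)=O(t)$. For a positive integer $K$, let $\rho_t$ be the bending of $\iota\circ j_t$ along $\mu$ by $Ktv$. Lemma \ref{lem-bend} and \eqref{eq-generic} give
\[
\ell^\varphi_{\rho_t}\ge c\,\ell_{j_t}+(cK-C)\,t\,i(\mu,\cdot),\qquad
\ell^{\HH}_{\rho_t}\le C\big(\ell_{j_t}+Kt\,i(\mu,\cdot)\big),
\]
with $C$ independent of $K$ and $t$. Fix $K$ with $cK>C$. Then for some $c'>0$ and all large $t$,
\begin{equation}\label{eq-linear}
\ell_{\rho_t}^\varphi\ge c't\,\ell_0,\qquad\|\rho_t\|=O(t).
\end{equation}

\medskip
\noindent\emph{The family is Cauchy.}
The entries of $j_t(\gamma)$ are Laurent polynomials in $e^{t/2}$. Each factor $Z^{\pm1}$ in $\rho_t(\gamma)$ is a combination, with coefficients $e^{\pm Ktv_p}$, of the spectral projectors of $\iota(j_t(\eta))$ for some $\eta\in\Gamma$ representing $\mu$. So the entries of $\rho_t(\gamma)$ lie in the field generated over $\R(e^{t/2})$ by $e^{\ell_{j_t}(\mu)/2}$, an extension of degree at most $2$. Each eigenvalue of $\rho_t(\gamma)$ is thus an algebraic function of $e^{t/2}$ of degree at most $2n$. Its Puiseux expansion at infinity shows that
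\[
\lambda_\infty(\gamma)=\lim_{t\to\infty}\lambda(\rho_t(\gamma))/t
\]
exists and lies in the lattice $\frac1{2\cdot(2n)!}\mathbb Z^n$.

By Lemma \ref{lem-uniform} and \eqref{eq-linear}, $\ell^\varphi_{\rho_t}/(t\,\varphi\circ\lambda_\infty)\to1$ uniformly. Given $\varepsilon>0$, the functions $\ell_{\rho_s}^\varphi/s$ and $\ell^\varphi_{\rho_t}/t$ therefore agree within a factor $e^\varepsilon$ for all large $s,t$. So do their entropies $sh^\varphi_{\rho_s}$ and $th^\varphi_{\rho_t}$. Hence $\dTh^\varphi(\rho_s,\rho_t)\le2\varepsilon$, and $(\rho_t)_{t\in\mathbb N}$ is Cauchy for the symmetrization.

\medskip
\noindent\emph{The family has no limit.}
Suppose it converges to $\rho\in\Hit$. Then $\ell^\varphi_\rho$ is a multiple of $\varphi\circ\lambda_\infty$. Write $\varphi=\sum b_k\omega_k$, and let $F=\sum b_k[\,\cdot\,]_k$ be the corresponding combination of cross ratios of $\rho$.

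Let $I,I'\subset\bG$ be disjoint closed arcs. Consider the pairs $(\gamma,\eta)$ for which the quadruple $((\gamma\eta)^+,(\eta\gamma)^+;\eta^-,\gamma^-)$ lies in $I^2\times I'^2$. These quadruples are dense in $I^2\times I'^2$. Indeed, pairs of fixed points are dense in $\bG^{(2)}$, and when $\gamma,\eta$ have no common fixed point the quadruple of $(\gamma^m,\eta^m)$ tends to $(\gamma^+,\eta^+;\eta^-,\gamma^-)$.

For such pairs, apply \eqref{eq-product} to $\rho_t$. The right side has absolute value at most $\nu_{\rho_t}^k(I\times I')$, which is $O(t)$ by Lemma \ref{lem-mass}. So $\lambda_\infty(\gamma\eta)-\lambda_\infty(\gamma)-\lambda_\infty(\eta)$ ranges in a bounded subset of a lattice, and takes finitely many values. Now apply \eqref{eq-product} to $\rho$. The continuous function $F$ takes finitely many values on a dense subset of the connected space $I^2\times I'^2$, so it is constant there. The constant is $0$, as one sees by making the first two entries equal.

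Since $I,I'$ were arbitrary, \eqref{eq-period} gives $\ell_\rho^\varphi(\gamma)+\ell_\rho^\varphi(\gamma^{-1})=0$ for all $\gamma\neq e$. This is impossible, as both terms are positive.
\end{proof}

\end{document}
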